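# Equivariant embeddings of reductive group schemes: existence and uniqueness over any base

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Li constructed models over $\mathbb Z$ of the toroidal embeddings of a split reductive group. We construct such models for all normal equivariant embeddings and prove that they are unique. More generally, we classify the equivariant embeddings of an arbitrary reductive group scheme over an arbitrary scheme. As an application, a reductive group scheme over a connected base has an equivariant compactification if and only if its radical is isotrivial.

## 1. Introduction

Let $G$ be a reductive group scheme over a scheme $S$. The group $\Gamma=G\times_SG$ acts on $G$ by $(g_1,g_2)\cdot g=g_1gg_2^{-1}$.

Following Wedhorn [We], an **embedding** of $G$ is a flat, separated, finitely presented algebraic space $Y$ over $S$, with a $\Gamma$-action and an equivariant open immersion $G\to Y$, whose geometric fibres are normal irreducible varieties. Isomorphisms of embeddings must be the identity on $G$.

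Over an algebraically closed field, embeddings are classified by *colored fans* [LV, Kn, Ri]; see §2. The *toroidal* embeddings are those without colors. Basic examples such as $\mathrm{PGL}_n\subset\mathbb P(\mathrm{Mat}_n)$, $n\ge3$, are not toroidal.

### Previous results

- Huruguen [Hu] and Wedhorn [We] extended the classification to arbitrary fields.
- Li constructed the wonderful compactification of adjoint group schemes [Li1] and all toroidal embeddings of split groups over $\mathbb Z$ [Li2].
- Bao and Song [BS] constructed integral models of affine embeddings and of the canonical compactification, in the wider setting of symmetric spaces.
- Nath [Na] proved that every isotrivial reductive group scheme has a smooth projective embedding, confirming a conjecture of Česnavičius [Če, Conjecture 6.2.3]. He also exhibited a non-isotrivial torus with no projective equivariant compactification. He suggests, but does not pursue, a classification of all equivariant compactifications of isotrivial groups.
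- Families have been described for toric schemes over a discrete valuation ring [KKMS, Ch. IV], and for affine and polarized projective group embeddings in characteristic zero [AB].

### New results

The first theorem removes the toroidal hypothesis from the main theorem of [Li2] and adds uniqueness.

**Theorem A.** *Let $G$ be a split reductive group over $\mathbb Z$. For every colored fan $\Sigma$ there is an embedding $X_\Sigma$ of $G$ all of whose geometric fibres have colored fan $\Sigma$. It is a scheme, and it is unique up to unique isomorphism. It is proper if and only if $\Sigma$ is complete.*

Now let $G$ and $S$ be arbitrary. Étale locally $G$ is *split*, that is, pulled back from a split group over $\mathbb Z$. An automorphism of a split group induces a locally constant automorphism of its based root datum [SGA3, XXIV, 1.3], and so permutes the colored cones. The constant schemes of colored cones therefore descend to an algebraic space $\operatorname{Cone}(G)$, étale over $S$.

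A **colored fan for $G$** is an open subspace $\mathbf\Sigma\subset\operatorname{Cone}(G)$, quasi-compact over $S$, whose geometric fibres are colored fans.

**Theorem B.** *Let $G$ be any reductive group scheme over any scheme $S$.*

1. *Taking the colored fans of the geometric fibres gives a bijection, compatible with base change,*
$$\{\text{embeddings of }G\}/\cong\ \longrightarrow\ \{\text{colored fans for }G\}.$$
*Embeddings have no nontrivial automorphisms. If $G$ is split, every embedding is a scheme.*
2. *An embedding is proper if and only if the fans of its geometric fibres are complete. In that case $\mathbf\Sigma$ is finite étale over $S$. In particular, if $G$ is split and $S$ is connected, the proper embeddings are exactly the $X_\Sigma\times S$ with $\Sigma$ complete.*

The base need not be reduced or noetherian, and $G$ need not be isotrivial. The fan can vary, since one may delete a closed orbit from a closed fibre. Algebraic spaces are needed already for non-split tori over fields [Hu].

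**Theorem C.** *Let $\varphi:G\to G'$ be any homomorphism of reductive $S$-groups, and let $Y,Y'$ be embeddings of $G,G'$. Then $\varphi$ extends to $Y\to Y'$ if and only if it extends on every geometric fibre.*

**Theorem D.** *If $S$ is connected, the following are equivalent.*

- (a) *The torus $\operatorname{rad}(G)$ is split by a finite étale cover of $S$.*
- (b) *$G$ has a smooth projective embedding with toroidal fibres.*
- (c) *Some proper, finitely presented $S$-scheme with a $\Gamma$-action contains $G$ equivariantly as a fibrewise dense open subscheme.*
- (d) *$G$ has a proper embedding.*

Condition (c) assumes neither flatness nor normality. So for connected $S$, Theorem D contains both Nath's existence theorem and his counterexample. To my knowledge, Theorems A–D are new apart from the special cases covered by the works above.

### Uniqueness is not formal

The analogue of Theorem B fails for other spherical homogeneous spaces. Over $\mathbb C[\epsilon]/(\epsilon^2)$, and for $c\in\{0,\epsilon\}$, consider the following pullbacks of Grothendieck's simultaneous resolution:
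$$Y_c=\{(x,\ell)\in\mathfrak{sl}_2\times\mathbb P^1 : x\text{ acts on }\ell\text{ by }c\}.$$
Both are smooth, and they have the same closed fibre. Since $\det x=-c^2=0$, in both the locus $x\neq0$ is the constant family whose fibre is the regular nilpotent orbit. An isomorphism of embeddings would commute with the map $x$. But the zero scheme of $x$ is flat in $Y_0$ and not in $Y_\epsilon$.

### Method

For existence we use the Donkin–Koppinen filtration of the coordinate ring of $G$ ([Do], [Ja, II.4.20]). Filtrations of this kind were used to build affine embeddings in [XZ, BS]. As in [Li2], we take the translates of one affine chart and then glue.

Uniqueness has three steps. Over an Artinian base, the fixed points of a maximal torus control each boundary divisor. Normality then handles higher codimension. Finally, equivariance carries the result from the formal neighbourhood of a fibre to an open neighbourhood.

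## 2. Notation and the classical theory

In §§2–6, $G$ is a split reductive group over $\mathbb Z$, with opposite Borel subgroups $B^\pm=TU^\pm$. Put $M=X^*(T)$ and $N=X_*(T)$. Let $\Delta$ be the set of simple roots, $W$ the Weyl group, $M^+$ the set of dominant weights, and $\le$ the dominance order. Put
$$V=\{v\in N_{\mathbb Q}:\langle\alpha,v\rangle\le0\text{ for all }\alpha\in\Delta\}.$$
On the big cell $\Omega=U^-TU^+$ define $f_\lambda(u^-tu^+)=\lambda(t)$ for $\lambda\in M$. For $\lambda\in M^+$ this is a highest weight matrix coefficient, and it lies in $\mathbb Z[G]$.

For a regular function $f$ on $G$, over $\mathbb Z$ or over a field, write
$$f(g_1tg_2)=\sum_{\mu\in M}c_\mu(f)(g_1,g_2)\,\mu(t)\qquad(t\in T).$$
The set $\operatorname{supp}f=\{\mu:c_\mu(f)\neq0\}$ is finite and $W$-stable. For $v\in V$ put
$$v(f)=\min\{\langle\mu,v\rangle:\mu\in\operatorname{supp}f\}.$$
The nonzero $c_\mu(f)$ are $T$-eigenfunctions of distinct weights, so they are linearly independent. Hence, for $v\in N$, the number $v(f)$ is the order of $f(g_1v(a)g_2)$ at $a=0$ for generic $g_1,g_2$. So each $v\in V$ defines a $\Gamma$-invariant valuation of $k(G)$, for every field $k$.

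For dominant $\lambda$, the largest element of $\operatorname{supp}f_\lambda$ is $\lambda$. It follows that $v(f_\lambda)=\langle\lambda,v\rangle$ for all $\lambda\in M$.

A **colored cone** is a pair $\sigma=(C,F)$ such that:

- $F\subset\Delta$;
- $C\subset N_{\mathbb Q}$ is a strictly convex cone generated by the $\alpha^\vee$, $\alpha\in F$, and finitely many elements of $V$;
- the relative interior $C^\circ$ meets $V$.

Its **faces** $\tau\le\sigma$ are the pairs $(C',\{\alpha\in F:\alpha^\vee\in C'\})$, where $C'$ is a face of $C$ whose relative interior meets $V$.

A **colored fan** is a nonempty finite set of colored cones, closed under taking faces, such that each $v\in V$ lies in the relative interior of at most one member. It is **complete** if its cones cover $V$. An **uncolored ray** is a colored cone $(\mathbb Q_{\ge0}v,\varnothing)$ with $v\in V\cap N$ primitive.

Let $k$ be algebraically closed, of any characteristic. We use the following facts. They are the Luna–Vust theory [Kn, §§2–3], with the data for groups computed in [Ri, §4]; (F4) is [BK, Propositions 6.2.3, 6.2.4].

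**(F1)** The components of $G_k\setminus\Omega_k$ are divisors $D_\alpha$, $\alpha\in\Delta$, and $\operatorname{ord}_{D_\alpha}f_\lambda=\langle\lambda,\alpha^\vee\rangle$. The invariant $\mathbb Q$-valued valuations of $k(G)/k$ are exactly the $v\in V$.

**(F2)** Embeddings of $G_k$ correspond bijectively to colored fans; write $X^k_\Sigma$ for the embedding with fan $\Sigma$. Its orbits $\operatorname{orb}(\sigma)$ are indexed by $\sigma\in\Sigma$. The orbits of codimension one correspond to the uncolored rays. A valuation $v\in V$ has a centre on $X_\Sigma^k$ if and only if $v\in C^\circ$ for some $\sigma=(C,F)\in\Sigma$. The centre is then the closure of $\operatorname{orb}(\sigma)$.

**(F3)** The subset $X^k_\sigma=\bigcup_{\tau\le\sigma}\operatorname{orb}(\tau)$ is open. It is the union of the translates of an affine open subset containing $\Omega_k$, with coordinate ring
$$A^k_\sigma=\{f\in k[\Omega]:\operatorname{ord}_{D_\alpha}f\ge0\ (\alpha\in F),\ \ v(f)\ge0\ (v\in C\cap V)\}.$$

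**(F4)** If $F=\varnothing$, then $\operatorname{Spec}A_\sigma^k=(U^-\times T_C\times U^+)_k$, where $T_C=\operatorname{Spec}\mathbb Z[C^\vee\cap M]$.

Suppose a cocharacter $v\in V\cap N$ extends to $\bar v:\mathbb A^1\to X^k_\Sigma$. By the description of $v$ as an order of vanishing, its centre is the closure of $\Gamma\cdot\bar v(0)$. Therefore
$$v\in C^\circ\text{ for some }\sigma=(C,F)\in\Sigma,\quad\text{and}\quad\bar v(0)\in\operatorname{orb}(\sigma).\tag{2.1}$$

Over any base, the group is schematically dense in each of its embeddings [EGA, IV, 11.10.10]. So a morphism from an embedding to a separated space is determined by its restriction to the group. In particular, embeddings have no nontrivial automorphisms.

For an open subset $X_0$ of a $\Gamma$-scheme, $\Gamma\cdot X_0$ denotes the image of $\Gamma\times X_0$ under the action. It is open, and its formation commutes with base change.

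## 3. Two lemmas on rational maps

**Lemma 3.1.** *Let $S$ be noetherian, $X$ a noetherian $S$-scheme, and $Y$ a separated algebraic space of finite type over $S$. Let $\psi:X_0\to Y$ be an $S$-morphism defined on a schematically dense open $X_0\subset X$. Let $\operatorname{Dom}\psi$ be the largest open subset to which $\psi$ extends.*

- (a) *Let $h:X'\to X$ be flat, with $X'$ noetherian. If $\psi\circ h$ extends to $X'$, then $h(X')\subset\operatorname{Dom}\psi$.*
- (b) *If $\Gamma_S$ acts on $X$ and $Y$, and $\psi$ is equivariant as a rational map, then $\operatorname{Dom}\psi$ is $\Gamma$-stable.*

*Proof.* Let $Z\subset X\times_SY$ be the schematic closure of the graph of $\psi$. Its formation commutes with flat base change on $X$. The map $\psi$ extends over an open subset exactly when $Z\to X$ is an isomorphism over it, because the graph of an extension is closed.

In (a), it follows that $Z\times_XX'\to X'$ is an isomorphism. Let $x=h(x')$. Since $\mathcal O_{X,x}\to\mathcal O_{X',x'}$ is faithfully flat, $Z\to X$ is an isomorphism over $\operatorname{Spec}\mathcal O_{X,x}$, and hence near $x$.

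For (b), apply (a) to the action map $\Gamma\times\operatorname{Dom}\psi\to X$. The required extension is $(\gamma,x)\mapsto\gamma\psi(x)$. ∎

Applying (b) in both directions gives the following consequence.

**(∗)** If an equivariant birational map between integral separated $\Gamma$-schemes of finite type restricts to an isomorphism $X_0\cong Y_0$ of open subsets, then it extends to an isomorphism $\Gamma\cdot X_0\cong\Gamma\cdot Y_0$.

**Lemma 3.2.** *A separated étale morphism $X\to Y$ that is a monomorphism on a dense open $X_0\subset X$ is an open immersion.*

*Proof.* The diagonal is open and closed in $X\times_YX$. Both projections are open, so $X_0\times_YX_0$ is dense. This dense subset lies in the diagonal. Hence the morphism is an étale monomorphism. ∎

## 4. Graded algebras over $\mathbb Z$

Call $\pi\subset M$ *saturated* if it is $W$-stable and $\pi^+=\pi\cap M^+$ is closed under going down in $(M^+,\le)$. Put
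$$\mathbb Z[G]_\pi=\{f\in\mathbb Z[G]:\operatorname{supp}f\subset\pi\},$$
and define $k[G]_\pi$ likewise for a field $k$. For $\lambda\in M^+$, the subscripts $\le\lambda$ and $<\lambda$ refer to the saturated sets with those dominant weights.

We have $\mathbb Z[G]_\pi=\mathbb Z[G]\cap\mathbb Q[G]_\pi$. This is a $\Gamma$-submodule of $\mathbb Z[G]$ with torsion-free quotient. The next lemma is a form of the Donkin–Koppinen filtration.

**Lemma 4.1.** *Let $\pi$ be saturated.*

- (a) *$\mathbb Z[G]_\pi\otimes k=k[G]_\pi$ for every field $k$.*
- (b) *$\mathbb Z[G]_\pi=\sum_{\lambda\in\pi^+}\mathbb Z[G]_{\le\lambda}$.*
- (c) *If $\lambda=\lambda_1+\dots+\lambda_r$ with $\lambda_j\in M^+$, then $\mathbb Z[G]_{\le\lambda}=\mathbb Z[G]_{\le\lambda_1}\cdots\mathbb Z[G]_{\le\lambda_r}+\mathbb Z[G]_{<\lambda}$.*

*Proof.* We may assume that $\pi$ is finite and $k$ is algebraically closed. For $\lambda\in M^+$ put
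$$E_\lambda=\{c\in k[G\times G]:c(g_1b,b^-g_2)=\lambda(b)\lambda(b^-)c(g_1,g_2)\text{ for }b\in B^+,\ b^-\in B^-\}.$$
This is a tensor product of two dual Weyl modules. Its dimension is $d_\lambda^2$, where $d_\lambda$ is given by Weyl's dimension formula [Ja, II.5.11]. The multiplication $E_\lambda\otimes E_\mu\to E_{\lambda+\mu}$ is surjective ([RR], [Ja, II.14.20]).

Let $\lambda$ be maximal in $\pi^+$, hence in $\pi$, and let $f\in k[G]_\pi$. The module spanned by the right translates of $f$ has weight set $\operatorname{supp}f$. If $p_\lambda$ is the projection to its $\lambda$-weight space, then
$$c_\lambda(f)(g_1,g_2)=(g_1p_\lambda g_2f)(1).$$
No weight exceeds $\lambda$, so $bp_\lambda=\lambda(b)p_\lambda$ and $p_\lambda b^-=\lambda(b^-)p_\lambda$. We obtain an exact sequence
$$0\to k[G]_{\pi\setminus W\lambda}\to k[G]_\pi\xrightarrow{\,c_\lambda\,}E_\lambda.$$
By induction, $\dim k[G]_\pi\le\sum_{\lambda\in\pi^+}d_\lambda^2$. In characteristic zero equality holds, by the Peter–Weyl theorem.

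The group $\mathbb Z[G]_\pi$ lies in the free abelian group $\mathbb Z[\Omega]$, so it is free of rank $\sum d_\lambda^2$. The map $\mathbb Z[G]_\pi\otimes k\to k[G]_\pi$ is injective because $\mathbb Z[G]/\mathbb Z[G]_\pi$ is flat. Comparing dimensions proves (a), and shows that $c_\lambda$ is surjective.

In (b) and (c), the right side is contained in the left side, which is finitely generated. So by (a) it suffices to prove the equalities over each $\overline{\mathbb F}_p$. There (b) follows by induction, since $c_\lambda$ is already surjective on $k[G]_{\le\lambda}$. Part (c) follows from the surjectivity of multiplication and the identity $c_\lambda(h_1\cdots h_r)=\prod c_{\lambda_j}(h_j)$ for $h_j\in k[G]_{\le\lambda_j}$. ∎

**Lemma 4.2.** *Given finitely many pairs $(v_i,a_i)\in V\times\mathbb Q$, put*
$$R=\bigoplus_{n\ge0}R_nz^n\subset\mathbb Z[G][z],\qquad R_n=\{f\in\mathbb Z[G]:v_i(f)\ge na_i\text{ for all }i\}.$$
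*Then $R$ is a finitely generated $\Gamma$-stable subring. For every field $k$,*
$$R_n\otimes k=\{f\in k[G]:v_i(f)\ge na_i\text{ for all }i\},$$
*and $R\otimes k$ is a normal domain.*

*Proof.* We have $R_n=\mathbb Z[G]_{\pi_n}$, where
$$\pi_n=\{\mu\in M:\langle w\mu,v_i\rangle\ge na_i\text{ for all }w\in W\text{ and all }i\}.$$
Since the $v_i$ are antidominant, $\pi_n$ is saturated and $\pi_n^+=\{\lambda\in M^+:\langle\lambda,v_i\rangle\ge na_i\text{ for all }i\}$. Lemma 4.1(a) now gives the formula for $R_n\otimes k$.

Thus $R\otimes k$ is the intersection of $k[G][z]$ with the rings of the valuations $\sum f_nz^n\mapsto\min_n(v_i(f_n)-na_i)$. So it is normal.

By Gordan's lemma, the monoid $\{(\lambda,n):\lambda\in\pi_n^+\}$ has finitely many generators $(\lambda_j,n_j)$. Let $R'$ be the subring generated by the finitely generated groups $\mathbb Z[G]_{\le\lambda_j}z^{n_j}$. Fix $n$. Lemma 4.1(b),(c) and induction on the dominance order show that $\mathbb Z[G]_{\le\lambda}z^n\subset R'$ for all $\lambda\in\pi_n^+$. By Lemma 4.1(b), $R'=R$. ∎

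## 5. Existence

### 5.1. One colored cone

Let $\sigma=(C,F)$ be a colored cone. Choose $\chi\in M^+$ such that, for $\alpha\in\Delta$, we have $\langle\chi,\alpha^\vee\rangle=0$ exactly when $\alpha\in F$. Choose generators $v_i$ of the cone $C\cap V$, and form $R$ with $a_i=\langle\chi,v_i\rangle$. Then $f_\chi z\in R$. Define
$$A_\sigma=R_{(f_\chi z)}\subset\mathbb Z[\Omega],\qquad X_\sigma=\Gamma\cdot\operatorname{Spec}A_\sigma\subset\operatorname{Proj}R,$$
where $R_{(f_\chi z)}$ is the degree zero part of the localization. The scheme $X_\sigma$ is integral, and it is separated, flat and of finite type over $\mathbb Z$.

**Proposition 5.1.**

- (a) *$X_\sigma$ is an embedding of $G$, with geometric fibres $X_\sigma^k$.*
- (b) *$X_\sigma$ does not depend on the choices. For $\tau\le\sigma$, the identity of $G$ extends to an open immersion $X_\tau\to X_\sigma$.*
- (c) *If $F=\varnothing$, then $\operatorname{Spec}A_\sigma=U^-\times T_C\times U^+$.*
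- (d) *Every $v\in C\cap V\cap N$ extends to a morphism $\bar v:\mathbb A^1_{\mathbb Z}\to X_\sigma$.*

*Proof.* (a) Let $k$ be algebraically closed. By (F1), $k[G][f_\chi^{-1}]$ consists of the $f\in k[\Omega]$ with no pole along $D_\alpha$ for $\alpha\in F$. For $h\in k[G]$, the function $v\mapsto v(h)$ is a minimum of linear functions. So the inequalities $v_i(h)\ge n\langle\chi,v_i\rangle$ imply
$$v(h)\ge n\langle\chi,v\rangle\quad\text{for all }v\in C\cap V.\tag{5.1}$$
Lemma 4.2 now gives $A_\sigma\otimes k=A_\sigma^k$.

The inclusion $R\subset\mathbb Z[G][z]$ defines an equivariant map $j$ from a $\Gamma$-stable open subset of $G$ to $\operatorname{Proj}R$. This subset contains $\Omega$, which maps to $\operatorname{Spec}A_\sigma$. So $j$ is a morphism $G\to X_\sigma$.

The integral schemes $X_\sigma\otimes k$ and $X^k_\sigma$ are equivariantly birational to $G_k$, and each is covered by the translates of $\operatorname{Spec}A^k_\sigma$. By (∗) they are isomorphic, compatibly with the maps from $G_k$. By the fibrewise criterion [EGA, IV, 17.9.5], $j$ is an open immersion.

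(b), (c) The map $A_\sigma/p\to\mathbb F_p[\Omega]$ is injective for every prime $p$. So $\mathbb Z[\Omega]/A_\sigma$ is torsion-free, and
$$A_\sigma=\mathbb Z[\Omega]\cap A_\sigma^{\overline{\mathbb Q}}.\tag{5.2}$$
With (F4), this proves (c). With (∗), it proves independence of the choices.

Let the cone of $\tau$ be $C\cap\lambda^\perp$, where $\lambda\in C^\vee\cap M$. Then $f_\lambda\in A_\sigma\subset A_\tau$, and $f_\lambda$ is a unit in $A_\tau$. The form $\langle\lambda,\cdot\rangle$ is positive on those $v_i$ and those $\alpha^\vee$, $\alpha\in F$, that lie outside the cone of $\tau$. Hence for $f\in A_\tau$ we have $ff_\lambda^n\in A_\sigma$ when $n$ is large. Thus $A_\tau=A_\sigma[f_\lambda^{-1}]$. By (∗), $X_\tau$ is the open subscheme $\Gamma\cdot\operatorname{Spec}A_\tau$ of $X_\sigma$.

(d) For $h\in R_n$, (5.1) shows that $(h/f_\chi^n)(v(a))\in\mathbb Z[a]$. ∎

### 5.2. Gluing

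A *test ring* is a complete discrete valuation ring $\Lambda$ with algebraically closed residue field. Write $K$ for its fraction field and $\varpi$ for a uniformizer. Every specialization in a noetherian scheme is realized by a morphism from the spectrum of a test ring [EGA, II, 7.1.7 and $0_{\rm III}$, 10.3.1].

By the Cartan decomposition [BT, 4.4.3], each $g\in G(K)$ lies in $G(\Lambda)v(\varpi)G(\Lambda)$ for some $v\in V\cap N$. We use this to check valuative criteria, as in [Na].

**Lemma 5.2.** *Such a $g$ lies in $X_\sigma(\Lambda)$ if and only if $v\in C$.*

*Proof.* We may take $g=v(\varpi)$. If $v\in C$, apply Proposition 5.1(d).

Conversely, suppose $g\in X_\sigma(\Lambda)$. For $\lambda\in M^+$, the function
$$(h_1,h_2)\longmapsto\varpi^{-\langle\lambda,v\rangle}f_\lambda(h_1v(\varpi)h_2)$$
is regular on $\Gamma_\Lambda$ and equals $1$ at $(1,1)$. Take finitely many dominant $\lambda$ that generate $M$. The closed fibre of $\Gamma_\Lambda$ is irreducible, and its closed points lift to $\Lambda$. So we can choose $(h_1,h_2)\in\Gamma(\Lambda)$ at which these functions are units, and such that $x=h_1gh_2$ is a $\Lambda$-point of $\operatorname{Spec}A_\sigma$.

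Then $f_\lambda(x)$ has valuation $\langle\lambda,v\rangle$ for every $\lambda\in M$. If $\lambda\in C^\vee\cap M$, then $f_\lambda\in A_\sigma$, so $\langle\lambda,v\rangle\ge0$. Hence $v\in C$. ∎

Let $X_{\sigma\sigma'}$ be the union of the $X_\tau$ over the common faces $\tau$ of $\sigma$ and $\sigma'$. It is an open subscheme of both $X_\sigma$ and $X_{\sigma'}$.

**Lemma 5.3.** *If $\sigma$ and $\sigma'$ belong to a common colored fan, then the immersion $X_{\sigma\sigma'}\to X_\sigma\times X_{\sigma'}$ is closed.*

*Proof.* The closure of the image is the closure of the diagonal copy of $G$. So any of its points is the specialization, over a test ring, of some $g\in G(K)$ lying in both $X_\sigma(\Lambda)$ and $X_{\sigma'}(\Lambda)$. By Lemma 5.2, the corresponding $v$ lies in both cones. By the fan axioms, it lies in the relative interior of a common face $\tau$. Hence $g\in X_\tau(\Lambda)$, and the point lies in the image. ∎

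For a scheme $S$, a colored fan $\mathbf\Sigma$ for $G_S$ is a family of open subsets $S_\sigma\subset S$ such that $\coprod S_\sigma\to S$ is quasi-compact and each $\Sigma_s=\{\sigma:s\in S_\sigma\}$ is a colored fan.

Glue the schemes $X_\sigma\times S_\sigma$ along the open subschemes $X_{\sigma\sigma'}\times(S_\sigma\cap S_{\sigma'})$. Triple overlaps correspond to common faces of three cones, as one sees on geometric fibres. The cocycle condition holds because all the maps are the identity on $G$.

The resulting scheme $X_{\mathbf\Sigma}$ is separated over $S$ by Lemma 5.3. It is flat, quasi-compact and locally of finite presentation over $S$, and its geometric fibres are the $X^k_{\Sigma_s}$. So **$X_{\mathbf\Sigma}$ is an embedding with colored fan $\mathbf\Sigma$.**

The constant family $\Sigma$ over $\mathbb Z$ gives $X_\Sigma$. If $X_\Sigma$ is proper, then $\Sigma$ is complete by (F2). Conversely, let $\Sigma$ be complete. By Nagata's theorem, $X_\Sigma$ is a dense open subscheme of an integral proper $\mathbb Z$-scheme. Every point of the latter is the specialization of some $g\in G(K)$, and $g\in X_\Sigma(\Lambda)$ by Lemma 5.2. So $X_\Sigma$ is proper.

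This proves Theorem A except for uniqueness, which is a case of Theorem B.

## 6. Rigidity

**Lemma 6.1.** *Let $\Lambda$ be a local ring. A $\Gamma$-stable open subset of $X_{\Sigma,\Lambda}$ that contains the closed fibre is all of $X_{\Sigma,\Lambda}$.*

*Proof.* For $\sigma=(C,F)\in\Sigma$ choose $v\in C^\circ\cap V\cap N$. By Proposition 5.1(d) and (2.1), the section $\bar v(0)$ meets $\operatorname{orb}(\sigma)$ in every geometric fibre. The open subset contains the closed point of this section, hence the whole section. Being $\Gamma$-stable, it contains every orbit of every geometric fibre. ∎

In the next two statements, $(\Lambda,\mathfrak m)$ is a noetherian local ring with algebraically closed residue field $k$, and $\Lambda_n=\Lambda/\mathfrak m^n$. Recall that a nilpotent thickening of a scheme, as an algebraic space, is again a scheme.

**Proposition 6.2.** *Let $Y$ be a separated algebraic space of finite type over $\Lambda$ with a $\Gamma$-action, such that $Y_k$ is a scheme. Let $\psi:G_\Lambda\to Y$ be equivariant. Assume that:*

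- (i) *$\psi_k$ extends to $X_{\Sigma,k}$;*
- (ii) *for every $n$ and every uncolored ray of $\Sigma$, with primitive generator $v$, the map $\psi\circ v$ extends over $\Lambda_n$ to $\mathbb A^1_{\Lambda_n}$.*

*Then $\psi$ extends to $X=X_{\Sigma,\Lambda}$.*

*Proof.* **Step 1: codimension one, for Artinian $\Lambda$.** Let $\rho$ be an uncolored ray of $\Sigma$ with primitive generator $v$, and write $T=T'\times v(\mathbb G_m)$. By Proposition 5.1(c),
$$\operatorname{Spec}A_\rho=U^-\times T'\times\mathbb A^1\times U^+.$$
On $\Omega$ we have
$$\psi(u^-t'v(a)u^+)=(u^-t',(u^+)^{-1})\cdot\psi(v(a)).$$
By (ii), $\psi$ extends to this chart. By Lemma 3.1(b), it extends to $X_{\rho,\Lambda}$. So $\psi$ is defined on an open subset $X^1\subset X$ whose complement has codimension at least two in $X_k$.

**Step 2: higher codimension, for Artinian $\Lambda$.** Let $X'\subset X$ be an affine open subset. For a finite $\Lambda$-module $L$, the map
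$$L\otimes_\Lambda\mathcal O(X')\longrightarrow H^0(X'\cap X^1,\,L\otimes_\Lambda\mathcal O_X)$$
is bijective. For $L=k$ this follows from the normality of $X_k$. The general case follows by induction on the length of $L$, since by flatness the source is exact in $L$ and the target is left exact. In particular $\mathcal O(X')=\mathcal O(X'\cap X^1)$.

By (i), we can cover $X$ by affine opens $X'$, each of which the extension of $\psi_k$ maps into an affine open $Y'\subset Y$. Then $\psi$ maps $X'\cap X^1$ into $Y'$. The homomorphism $\mathcal O(Y')\to\mathcal O(X'\cap X^1)=\mathcal O(X')$ extends $\psi$ to $X'$.

**Step 3: general $\Lambda$.** Steps 1 and 2 give extensions $\psi_n:X_{\Lambda_n}\to Y$, which are compatible by uniqueness. Let $Z\subset X\times_\Lambda Y$ be the schematic closure of the graph of $\psi$. The graph of $\psi_n$ lies in $Z$, because $G_{\Lambda_n}$ is schematically dense in $X_{\Lambda_n}$.

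Let $x$ be a closed point of $X_k$. Let $(\widehat{\mathcal O},\mathfrak n)$ be the completed local ring of $X$ at $x$, and let $h:\operatorname{Spec}\widehat{\mathcal O}\to X$ be the canonical flat map. The $\psi_n$ give compatible maps $\operatorname{Spec}\widehat{\mathcal O}/\mathfrak n^n\to Y$. These lift compatibly to an affine étale chart of $Y$, so they come from a morphism $\xi:\operatorname{Spec}\widehat{\mathcal O}\to Y$.

The map $(h,\xi)$ factors through $Z$ modulo every power of $\mathfrak n$. By Krull's intersection theorem, it factors through $Z$. Over $G_\Lambda$, the space $Z$ is the graph of $\psi$. So $\xi$ extends $\psi\circ h$, and $x\in\operatorname{Dom}\psi$ by Lemma 3.1(a).

Thus $\operatorname{Dom}\psi$ contains the closed fibre. By Lemmas 3.1(b) and 6.1, it is all of $X$. ∎

For an embedding, condition (ii) is automatic.

**Lemma 6.3.** *Let $\Lambda$ be Artinian, and let $Y$ be an embedding of $G_\Lambda$. Let $\rho=(C,\varnothing)$ be an uncolored ray in the fan of $Y_k$, with primitive generator $v$. Then $v$ extends to $\mathbb A^1_\Lambda\to Y$.*

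*Proof.* Let $Y^\circ\subset Y$ be the open subscheme with closed fibre $(U^-\times T_C\times U^+)_k$. It is affine and $(T\times T)$-stable. It is smooth over $\Lambda$, being flat with smooth fibre. Also $Y^\circ\cap G_\Lambda=\Omega_\Lambda$.

Let $Z\subset Y^\circ$ be the fixed-point scheme of $T$ acting by conjugation. Since $T$ is linearly reductive, $Z$ is a smooth closed subscheme [CGP, Proposition A.8.10]. The roots are nontrivial characters, so
$$Z_k=(T_C)_k,\qquad Z\cap\Omega_\Lambda=T_\Lambda.$$
Hence $T_\Lambda$ is schematically dense in $Z$.

Left translation by $T$ commutes with conjugation by $T$, so it preserves $Z$. Therefore $\mathcal O(Z)$ is an $M$-graded subalgebra of $\Lambda[M]$:
$$\mathcal O(Z)=\bigoplus_{\lambda\in M}I_\lambda e^\lambda,$$
where the $I_\lambda$ are ideals of $\Lambda$. Since $\mathcal O(Z)\otimes k=k[C^\vee\cap M]$ as graded modules, we have $I_\lambda\otimes k=0$ whenever $\langle\lambda,v\rangle<0$. By Nakayama's lemma these $I_\lambda$ vanish. So $v$ extends to $\mathbb A^1_\Lambda\to Z$. ∎

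**Theorem 6.4.** *Let $Y$ be an embedding of $G_S$, for any scheme $S$. Let $\Sigma$ be the colored fan of a geometric fibre over $s\in S$. Then over some open neighbourhood $S'$ of $s$, the identity of $G$ extends to an open immersion $X_\Sigma\times S'\to Y_{S'}$.*

*Proof.* We will use no hypothesis on the fibres of $Y$ other than the one at $s$. Locally on $S$, the flat, separated, finitely presented space $Y$, its action and its open immersion all descend to a noetherian base [SP, Tags 07SK, 084V]. So assume that $S$ is noetherian.

The identity of $G$ extends to an isomorphism $X_{\Sigma,K}\cong Y_K$ over some extension $K$ of $\kappa(s)$. By Lemma 3.1(a), it extends to a morphism $X_{\Sigma,\kappa(s)}\to Y_s$, which is an isomorphism by descent.

Choose a flat local homomorphism $\mathcal O_{S,s}\to\Lambda$, where $\Lambda$ is noetherian with algebraically closed residue field [EGA, $0_{\rm III}$, 10.3.1]. Each $Y_{\Lambda_n}$ is an embedding. By Lemma 6.3 and Proposition 6.2, the identity extends to $X_{\Sigma,\Lambda}\to Y_\Lambda$. By Lemma 3.1(a), it extends to an equivariant morphism $\phi$ over $\mathcal O_{S,s}$.

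The morphism $\phi$ is an isomorphism on closed fibres. By the fibrewise criterion, it is étale along the closed fibre. Its étale locus is open and $\Gamma$-stable, so $\phi$ is étale by Lemma 6.1. By Lemma 3.2, it is an open immersion. Finally, $\phi$ spreads out to an open immersion over a neighbourhood of $s$. ∎

## 7. Proofs of Theorems B and C

### Proof of Theorem B

First let $G$ be split, and let $Y$ be an embedding. Let $\Sigma_s$ be the fan of a geometric fibre over $s$; by §5 it does not depend on the geometric point chosen. Put
$$S_\sigma=\{s\in S:\sigma\in\Sigma_s\}.$$
By Theorem 6.4, $\Sigma_s\subset\Sigma_{s'}$ for all $s'$ near $s$. So each $S_\sigma$ is open. The maps of Theorem 6.4 are unique, so they glue to open immersions $X_\sigma\times S_\sigma\to Y$. These cover $Y$.

If $S$ is affine, then $Y$ is quasi-compact. It is therefore covered by finitely many $X_{\sigma_j}\times S_j$, with $S_j\subset S_{\sigma_j}$ quasi-compact and open. Then
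$$S_\tau=\bigcup_{j:\ \tau\le\sigma_j}S_j$$
for every $\tau$. So $\coprod S_\tau$ is quasi-compact, and $\mathbf\Sigma=(S_\sigma)$ is a colored fan for $G$.

The open immersions glue to an étale morphism $X_{\mathbf\Sigma}\to Y$. It is an isomorphism on geometric fibres, hence an isomorphism. Together with §5.2, this proves (1) for split $G$.

Over an algebraically closed field, the bijection (F2) is compatible with isomorphisms of groups. For isomorphisms respecting the Borel pairs this is transport of structure, and inner automorphisms extend to every embedding. So the bijections just obtained are compatible with changes of splitting.

Embeddings have no nontrivial automorphisms, and étale descent is effective for algebraic spaces. Hence both sides of (1) are sheaves for the étale topology on $S$. This proves (1) in general.

Part (2) is étale local, so let $G$ be split. If $Y$ is proper, all its fans are complete. Conversely, a complete colored fan is maximal under inclusion, because its relative interiors cover $V$. So if all the $\Sigma_s$ are complete, then $s\mapsto\Sigma_s$ is locally constant. Then $Y$ is locally $X_\Sigma\times S$, which is proper by §5.2. ∎

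### Proof of Theorem C

Suppose $\varphi$ extends on every geometric fibre. Extensions are unique, so we may work étale locally and assume that $G$ and $G'$ are split.

Fix $s\in S$, and let $\Sigma,\Sigma'$ be the two fans at $s$. By Theorem 6.4, it suffices to extend $\varphi$ to a map $X_\Sigma\times S\to X_{\Sigma'}\times S$ near $s$, using only the hypothesis at $s$. As in the proof of that theorem, approximation and Lemma 3.1(a) reduce us to $S=\operatorname{Spec}\Lambda$ with $\Lambda$ as in Proposition 6.2.

Let $\Gamma$ act on $X_{\Sigma',\Lambda}$ through $\varphi\times\varphi$. Condition (i) of Proposition 6.2 is the hypothesis. We check (ii).

Let $v$ generate an uncolored ray of $\Sigma$. Over $k$, the cocharacter $\varphi\circ v$ is conjugate to an antidominant cocharacter $v'$ of the split maximal torus of $G'$. By the smoothness of $G'$ and the rigidity of homomorphisms from tori [SGA3, IX, §3], $\varphi\circ v$ is conjugate to $v'$ over every $\Lambda_n$.

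By (i), $\varphi\circ v$ has a limit in $X_{\Sigma',k}$, and hence so does $v'$. By (2.1), $v'$ lies in a cone of $\Sigma'$. By Proposition 5.1(d), it extends to $\mathbb A^1$ over $\mathbb Z$. Conjugating back gives (ii). ∎

## 8. Proof of Theorem D

The lattices $N$ of the local splittings of $G$ descend to a locally constant étale sheaf $\mathcal N$ on $S$. It contains the cocharacter sheaf of $\operatorname{rad}(G)$.

We use two facts about a connected scheme. First, a locally constant subsheaf of a constant sheaf of lattices is constant. Second, a locally constant sheaf of lattices is constant if its global sections span its stalks over $\mathbb Q$. Indeed, suitable sections generate a constant subsheaf of finite index $d$, and multiplication by $d$ reduces us to the first fact.

The implication (b) ⇒ (c) is clear.

### (a) ⇒ (b)

The simple coroots form a finite locally constant sheaf. Together with the cocharacters of $\operatorname{rad}(G)$, they span $\mathcal N_{\mathbb Q}$. So the based root datum of $G$ becomes constant on a connected finite Galois cover. Thus $G$ is obtained from a split $\mathbb Z$-group $G_0$ by étale descent, along automorphisms whose outer classes lie in a finite group $\Pi$. We use the notation of §2 for $G_0$.

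As in [Na], we start from an invariant fan. By [CHS, Théorème 1], $N$ has a smooth projective complete fan stable under the finite group $W\rtimes\Pi$. Replace it by its barycentric subdivision, which is still smooth and projective. Then any element of $W\rtimes\Pi$ that stabilizes a cone fixes it pointwise. So every root hyperplane is a union of cones. The cones contained in $V$ therefore form a complete, $\Pi$-stable colored fan $\Sigma$ without colors. The scheme $X_\Sigma$ is proper, and it is smooth by Proposition 5.1(c).

The subdivided fan is the inner normal fan of a lattice polytope $P\subset M_{\mathbb Q}$. Taking the Minkowski sum of its images under $W\rtimes\Pi$, we may assume $P$ is invariant. Let the $v_i$ be the primitive generators of the rays of $\Sigma$, put $a_i=\min_P\langle\cdot,v_i\rangle$, and form $R$ as in Lemma 4.2. We claim that $X_\Sigma=\operatorname{Proj}R$.

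Let $\sigma=(C,\varnothing)$ be a maximal cone of $\Sigma$, and let $\chi$ be the corresponding vertex of $P$. For $\alpha\in\Delta$ we have $s_\alpha\chi\in P$ and $s_\alpha\chi\neq\chi$. So for $v\in C^\circ$,
$$0<\langle s_\alpha\chi-\chi,v\rangle=-\langle\chi,\alpha^\vee\rangle\langle\alpha,v\rangle.$$
Hence $\chi$ is regular dominant. Moreover $\langle\chi,v_i\rangle=a_i$ if $v_i\in C$, and $\langle\chi,v_i\rangle>a_i$ otherwise.

It follows that $f_\chi z\in R$ and $R_{(f_\chi z)}\subset A_\sigma$. Conversely, if $f\in A_\sigma$, then $ff_\chi^n\in R_n$ for large $n$. So $R_{(f_\chi z)}=A_\sigma$.

By (∗) and Lemma 3.2, we obtain an open immersion $X_\Sigma\to\operatorname{Proj}R$. It is an isomorphism, since the source is proper and the target is integral and separated. In particular $R_0=\mathbb Z$, and each $R_n$ is free of finite rank.

After any base change, $R$ is preserved by inner automorphisms, because these come fppf locally from $\Gamma$. It is also preserved by the pinned automorphisms in $\Pi$, because they permute the pairs $(v_i,a_i)$. So $R$ descends to a graded $\mathcal O_S$-algebra $\mathcal R$ whose graded pieces are vector bundles.

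Then $\operatorname{Proj}\mathcal R$ is a smooth embedding of $G$ with toroidal fibres. It is a closed subscheme of $\mathbb P(\mathcal R_d)$ for any $d$ such that the $d$-th Veronese subring of $R$ is generated in degree one.

### (c) ⇒ (d)

Let $X$ be as in (c). The normalization of a reduced geometric fibre of $X$ is a complete embedding. Let $\Sigma_s$ be its colored fan. By Theorem B, it suffices to show that these fans are locally constant when $G$ is split.

By approximation we may assume that $S$ is noetherian; fibrewise density descends because it is a constructible condition [EGA, IV, 9.5.3]. It then suffices to show that $\Sigma_s$ is unchanged under specialization. So let $S=\operatorname{Spec}\Lambda$ for a test ring $\Lambda$, with fraction field $K$ and residue field $k$. Let $\Sigma$ be the fan at the generic point.

Let $X'$ be the normalization of the schematic closure of $G$ in $X$. It is integral, flat over $\Lambda$, and finite over $X$. It carries a $\Gamma$-action, since $\Gamma$ is smooth. We show that $X'$ is an embedding.

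By Lemma 3.1(a), the finite map $X_{\Sigma,\overline K}\to X_{\overline K}$ is defined over $K$. Hence $X'_K=X_{\Sigma,K}$.

The fibre $X'_k$ is equidimensional of dimension $\dim G_k$, and it is finite over $X_k$. So $G_k$ is dense in it. The prime divisors of $X'$ that do not meet $G$ are therefore the closures $X_i$ of the boundary divisors of $X_{\Sigma,K}$. Their valuations are the primitive generators $v_i$ of the uncolored rays of $\Sigma$.

Let $X''\subset X'$ be an affine open subset meeting $X'_k$. Its complement is the support of an effective Weil divisor $D$ [EGA, IV, 21.12.7]. The class group of $G$ is finite, since $\Omega_\Lambda$ is factorial and the divisors of the $f_\lambda$ generate a subgroup of finite index in $\bigoplus\mathbb ZD_\alpha$. So after replacing $D$ by a multiple, we can write
$$D=\operatorname{div}(h)-\sum a_iX_i\qquad(h\in K(G)^\times,\ a_i\in\mathbb Z).$$
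Form $R$ from the pairs $(v_i,a_i)$. Since $X'$ is normal,
$$H^0(X',\mathcal O(nD))=h^{-n}\{f\in\Lambda[G]:v_i(f)\ge na_i\text{ for all }i\}=h^{-n}(R_n\otimes\Lambda).$$
The last equality follows from Lemma 4.2 over $K$ and the flatness of $\mathbb Z[G]/R_n$.

Taking the union over $n$ gives $\mathcal O(X'')=(R\otimes\Lambda)_{(hz)}$. Hence $\mathcal O(X'')\otimes k=(R\otimes k)_{(hz)}$, which is normal by Lemma 4.2.

So $X'_k$ is normal, and it is the normalization of $(X_k)_{\rm red}$. Thus $X'$ is a proper embedding over $\Lambda$. By Theorem B(2), its two fibres have the same colored fan.

### (d) ⇒ (a)

By Theorem B(2), the colored fan of a proper embedding is finite étale over $S$. The primitive generators of the extremal rays of its cones form a finite locally constant subsheaf of $\mathcal N$. They span $\mathcal N_{\mathbb Q}$, because the cones cover $V$.

This subsheaf becomes constant on a connected finite étale cover of $S$. By the two facts at the start of this section, $\mathcal N$ is constant on that cover, and so is the cocharacter sheaf of $\operatorname{rad}(G)$. Hence $\operatorname{rad}(G)$ splits there. ∎

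## References

- [AB] V. Alexeev, M. Brion, *Stable reductive varieties I, II*, Invent. Math. 157 (2004); Adv. Math. 184 (2004).
- [BK] M. Brion, S. Kumar, *Frobenius splitting methods in geometry and representation theory*, Birkhäuser, 2005.
- [BS] H. Bao, J. Song, *Dual canonical bases and embeddings of symmetric spaces*, arXiv:2505.01173.
- [BT] F. Bruhat, J. Tits, *Groupes réductifs sur un corps local I*, Publ. Math. IHÉS 41 (1972).
- [Če] K. Česnavičius, *Problems about torsors over regular rings*, Acta Math. Vietnam. 47 (2022).
- [CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge Univ. Press, 2015.
- [CHS] J.-L. Colliot-Thélène, D. Harari, A. Skorobogatov, *Compactification équivariante d'un tore (d'après Brylinski et Künnemann)*, Expo. Math. 23 (2005).
- [Do] S. Donkin, *On Schur algebras and related algebras I*, J. Algebra 104 (1986).
- [EGA] A. Grothendieck, J. Dieudonné, *Éléments de géométrie algébrique*, Publ. Math. IHÉS, 1960–1967.
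- [Hu] M. Huruguen, *Toric varieties and spherical embeddings over an arbitrary field*, J. Algebra 342 (2011).
- [Ja] J. C. Jantzen, *Representations of algebraic groups*, 2nd ed., AMS, 2003.
- [KKMS] G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, *Toroidal embeddings I*, Lecture Notes in Math. 339, 1973.
- [Kn] F. Knop, *The Luna–Vust theory of spherical embeddings*, Proc. Hyderabad Conference on Algebraic Groups, 1991.
- [Li1] S. Li, *An equivariant compactification for adjoint reductive group schemes*, arXiv:2308.01715.
- [Li2] S. Li, *Toroidal embedding of Chevalley groups over $\mathbb Z$*, arXiv:2506.02638.
- [LV] D. Luna, Th. Vust, *Plongements d'espaces homogènes*, Comment. Math. Helv. 58 (1983).
- [Na] A. Nath, *Compactification of reductive group schemes*, arXiv:2601.22462.
- [Ri] A. Rittatore, *Algebraic monoids and group embeddings*, Transform. Groups 3 (1998).
- [RR] S. Ramanan, A. Ramanathan, *Projective normality of flag varieties and Schubert varieties*, Invent. Math. 79 (1985).
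- [SGA3] M. Demazure, A. Grothendieck, *Schémas en groupes*, Lecture Notes in Math. 151–153, 1970.
- [SP] *The Stacks Project*.
- [We] T. Wedhorn, *Spherical spaces*, Ann. Inst. Fourier 68 (2018).
- [XZ] L. Xiao, X. Zhu, *On vector-valued twisted conjugate invariant functions on a group*, in *Representations of reductive groups*, Proc. Sympos. Pure Math. 101, AMS, 2019.
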